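\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\Hom{\operatorname{Hom}}
\def\SL{\operatorname{SL}}
\def\ev{\operatorname{ev}}
\def\ol{\overline}
\def\wt{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Thm}{Theorem}

\title[Undecidability of non-degeneracy]{Undecidability of
non-degeneracy for quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
We show that no algorithm decides whether a quiver with potential is
non-degenerate. This holds already for one fixed quiver and for
potentials made of cycles of length three and four. The degenerate
members of a one-parameter family can form any recursively enumerable
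set.
\end{abstract}

\section*{Introduction}

The cluster categories of \cite{bmrrt,ccs} model the cluster algebras
\cite{fz} of acyclic quivers. The model works because exchanging a
summand of a cluster-tilting object changes the quiver of its
endomorphism ring by quiver mutation \cite{bmr}. In type $A_n$ this is
completely explicit. Buan and Vatne \cite{bv} list the quivers in the
mutation class, read off the relations from the 3-cycles, and use
mutation to classify the algebras up to derived equivalence.

For a general quiver $Q$, the relations must be supplied as part of
the data. Derksen, Weyman and Zelevinsky \cite{dwz} encode them in a
\emph{potential} $W$, and extend mutation to pairs $(Q,W)$. Such a
mutation may leave 2-cycles in the quiver, and then it no longer
agrees with quiver mutation. The pair is called \emph{non-degenerate}
if this never happens, whatever sequence of mutations is applied. This
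is the standing hypothesis in the categorification of skew-symmetric
cluster algebras \cite{dwz2,amiot,plamondon}. It expresses that the
cluster category of $(Q,W)$ follows the Fomin-Zelevinsky rule, see
also \cite{birsc,birsm,ky}.

Over an uncountable field, every quiver without loops and 2-cycles has
a non-degenerate potential \cite{dwz}. The proof discards countably
many hypersurfaces, and gives no way of testing a given potential.
Rigid potentials are non-degenerate \cite{dwz}, and there are results
for triangulated surfaces \cite{labardini,gls} and for del Pezzo
surfaces \cite{tv}. Our aim is to show that a general test does not
exist. We work over a field of characteristic zero containing
$\sqrt{-1}$, for instance $\QQ(\sqrt{-1})$ or $\mathbb{C}$.

\begin{Thm}
Let $E\subseteq\NN$ be a recursively enumerable set. There is a quiver
$Q$ without loops and 2-cycles, and a computable family of potentials
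$W_n$ on $Q$, with terms of length 3 and 4 and coefficients in
$\QQ(\sqrt{-1})$, such that $(Q,W_n)$ is degenerate if and only if
$n\in E$. In particular, non-degeneracy is undecidable.
\end{Thm}

The proof rests on a family of potentials $W_g$ for which we can follow
\emph{all} mutation sequences. The parameter $g$ is a weight for a
Kac-Moody Weyl group. Certain pairs of mutations act on $g$ as simple
reflections, and every sequence which leaves these pairs enters a
region where 2-cycles always cancel. It follows that $W_g$ is
non-degenerate exactly when $g$ is orthogonal to no real root. We then
encode Hilbert's tenth problem in this condition.

The paper is arranged as follows. Section \ref{prelsec} recalls
mutation of quivers with potential. In Section \ref{forksec} we find a
condition on cubic terms which prevents 2-cycles and is inherited under
mutation. The potentials $W_g$ are studied in Section \ref{potsec},
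the Weyl groups are constructed in Section \ref{gamesec}, and the
theorem is deduced in Section \ref{mainsec}.

Several ingredients come from earlier work. Our quivers are the quivers
$Q_2(\mathfrak{g})$ of Inoue, Ishibashi and Oya \cite{iio}, who
realised Weyl groups by mutations. The quartic part of $W_g$ is a
double cover of a superpotential of the kind studied by Cachazo, Fiol,
Intriligator, Katz and Vafa \cite{cfikv}, who observed that Seiberg
duality acts on its parameters by reflections. Forks of quivers are due
to Warkentin \cite{warkentin}, and Ervin \cite{ervin} allowed
non-adjacent vertices in them. Passing from Diophantine equations to
undecidable problems on algebras goes back at least to Anick
\cite{anick}. For algorithmic results on quivers without potential, see
\cite{soukup,ahjl}. We know of no earlier result on the decidability
of non-degeneracy.

\section{Preliminaries} \label{prelsec}

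We collect what we need from \cite{dwz}. Throughout, $K$ is a field of
characteristic zero containing $\sqrt{-1}$. Quivers are finite and have
no loops, and paths are composed from left to right. We write $V(x,y)$
for the vector space spanned by the arrows from $x$ to $y$.

A \emph{potential} on $Q$ is a possibly infinite linear combination $W$
of oriented cycles, taken up to rotation, and the pair $(Q,W)$ is a
\emph{QP}. A \emph{right-equivalence}, written $\simeq$, is an
isomorphism of completed path algebras which fixes the vertices and
takes one potential to the other. A QP is \emph{reduced} if $W$ has no
terms of length 2, and \emph{2-acyclic} if $Q$ has no 2-cycles. It is
\emph{trivial} if, up to right-equivalence, its arrows are
$x_1,y_1,\dots,x_l,y_l$ and its potential is $\sum x_iy_i$.

Suppose that no 2-cycle passes through the vertex $k$. The
\emph{premutation} $\wt\mu_k(Q,W)$ is defined as follows.
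\begin{itemize}
\item For each path $pq$ of length 2 with middle vertex $k$, add an
arrow $[pq]$ parallel to it, and replace $pq$ by $[pq]$ in $W$.
\item Replace each arrow $p$ at $k$ by an opposite arrow $p^*$.
\item Add $\sum [pq]q^*p^*$ to the potential.
\end{itemize}
The following is \cite[Theorems 4.6, 5.2 and 5.7]{dwz}.

\begin{thm} \label{dwzthm}
Every QP is right-equivalent to the direct sum of a trivial QP and a
reduced QP, its \emph{reduced part}, which is unique up to
right-equivalence. Premutation respects right-equivalence. If
$\mu_k(Q,W)$ denotes the reduced part of $\wt\mu_k(Q,W)$, then
$\mu_k\mu_k(Q,W)\simeq(Q,W)$ for reduced $(Q,W)$.
\end{thm}

A QP is \emph{non-degenerate} if it is 2-acyclic and remains so under
every sequence of mutations. Otherwise it is \emph{degenerate}.

A trivial summand with no arrows at $k$ is not affected by $\wt\mu_k$.
Hence $\mu_k$ can be computed from any QP which has the given reduced
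part and no 2-cycle through $k$. In particular, if $k$ and $l$ are
non-adjacent and lie on no 2-cycles, then $\mu_l\mu_k(Q,W)$ is the
reduced part of $\wt\mu_l\wt\mu_k(Q,W)$. So in this case $\mu_k$ and
$\mu_l$ commute.

We will compute reduced parts in two ways.

\begin{lem} \label{eliminate}
Let $x_1,y_1,\dots,x_l,y_l$ be distinct arrows of $Q$, and let $Q'$ be
obtained by deleting them.
\begin{enumerate}
\item[(a)] Suppose that $W=\sum(c_ix_iy_i+x_iu_i+v_iy_i)+W'$, where
$c_i\in K^{\times}$, and $u_i$, $v_i$, $W'$ are combinations of paths
of positive length in $Q'$. Then $(Q,W)$ has the same reduced part as
$(Q',W'-\sum c_i^{-1}v_iu_i)$.
\item[(b)] Suppose that the quadratic part of $W$ is $\sum x_iy_i$.
Then the reduced part has quiver $Q'$, and its cubic terms are obtained
from those of $W$ by setting all $x_i$ and $y_i$ equal to zero.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), substitute $x_i-c_i^{-1}v_i$ for $x_i$ and $y_i-c_i^{-1}u_i$
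for $y_i$.

For (b), write $W=\sum(x_iy_i+x_iu_i+v_iy_i)+W'$ with $W'$ a potential
on $Q'$, and with $u_i$, $v_i$ combinations of paths in $Q$ of length
at least 2. The same substitution, with $c_i=1$, gives a potential of
the same form. It raises the minimal length of the paths in the $u_i$
and $v_i$, and changes $W'$ only in length at least 4. Repeating it, we
obtain the splitting in the limit.
\end{proof}

\section{Forks} \label{forksec}

In this section we describe a class of QPs in which mutation cannot
create 2-cycles, as long as we do not retrace our steps.

Let $(Q,W)$ be 2-acyclic. The terms of $W$ of the form $x\to y\to z\to
x$ define a tensor
$$W_{xyz}\in V(x,y)\otimes V(y,z)\otimes V(z,x).$$
Suppose that there are arrows $x\to y$ and $y\to z$. We say that $x\to
y\to z$ \emph{has no zero divisors} if, for all non-zero $\xi\in
V(x,y)^*$ and $\zeta\in V(y,z)^*$, the contraction of $W_{xyz}$ with
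$\xi$ and $\zeta$ is a non-zero element of $V(z,x)$. In that case
$\dim V(z,x)\geq\dim V(x,y)$. The condition is invariant under
right-equivalence, since only the linear part of a right-equivalence
affects the cubic terms.

\begin{lem} \label{onestep}
Let $(Q,W)$ be 2-acyclic and let $k$ be a vertex. Suppose that,
whenever there are arrows $a\to k\to b$, the contraction of $W_{akb}$
with any non-zero $\xi\in V(b,a)^*$ has rank at least 2 in
$V(a,k)\otimes V(k,b)$. Then $\mu_k(Q,W)$ is 2-acyclic. For all such
$a$ and $b$, it has no arrows $b\to a$, and $b\to k\to a$ has no zero
divisors.
\end{lem}

\begin{proof}
Let $\Phi:V(b,a)^*\to V(a,k)\otimes V(k,b)$ be the contraction. It is
injective, and its image contains no tensor of rank 1. We identify its
target with the span of the new arrows $[pq]:a\to b$.

Every 2-cycle in $\wt\mu_k(Q,W)$ consists of such a new arrow and an
old arrow $b\to a$. The quadratic part of the potential is the sum,
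over all $a$ and $b$, of $\sum_i\Phi(\xi_i)y_i$, where the $y_i$ are the
arrows $b\to a$ and the $\xi_i$ form the dual basis. By Lemma
\ref{eliminate}(b), reduction removes all the $y_i$ and replaces
$V(a,k)\otimes V(k,b)$ by its quotient by the image of $\Phi$. So no
2-cycles remain.

The only cubic terms through $k$ are those of $\sum[pq]q^*p^*$. Linear
forms on the reversed arrows are elements $\zeta\in V(a,k)$ and
$\zeta'\in V(k,b)$, and contraction with them gives the class of
$\zeta\otimes\zeta'$ in the quotient. This class is non-zero when
$\zeta$ and $\zeta'$ are non-zero.
\end{proof}

By a \emph{fork} we mean a 2-acyclic QP together with a non-empty set
$R$ of vertices, the \emph{return set}, and an integer valued function
$h$, the \emph{height}, on the remaining vertices. Let $A$, $Z$ and $B$
be the sets where $h$ is negative, zero and positive. We require that
$A$ and $B$ are non-empty, and that the following hold.
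\begin{itemize}
\item[(F1)] For $x,y\notin R$, there are at least two arrows $x\to y$
if $h(x)<h(y)$, and none otherwise.
\item[(F2)] No arrow joins two vertices of $R\cup Z$. For $r\in R$,
$a\in A$ and $b\in B$, there are at least two arrows $b\to r$ and at
least two arrows $r\to a$.
\item[(F3)] For $r\in R$, $a\in A$ and $b\in B$, the path $b\to r\to a$
has no zero divisors.
\end{itemize}

\begin{lem} \label{forks}
The mutation of a fork at a vertex $k\notin R$ is again a fork. If
$k\in Z$, the new return set is $R\cup\{k\}$, and $Z$ is replaced by
$Z\setminus\{k\}$. Otherwise the new return set is $\{k\}$, and $Z$ is
replaced by the set of other vertices with the same height as $k$.
\end{lem}

\begin{proof}
First let $k\in Z$. The arrows at $k$ come from $A$ and go to $B$, and
there are no arrows from $B$ to $A$. So the premutation is already
2-acyclic. Keeping the heights, we get (F1) and (F2). Lemma
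\ref{onestep} gives (F3) at $k$. For $r\in R$, condition (F3) persists,
because the terms $b\to r\to a\to b$ which use an old arrow $a\to b$
are unchanged.

Next let $k\in A$. The case $k\in B$ follows by reversing all arrows.
Put
$$A'=R\cup\{x:h(x)<h(k)\},\qquad B'=\{x:h(x)>h(k)\}.$$
The arrows at $k$ come from $A'$ and go to $B'$, with at least two for
each vertex of these sets. The only arrows from $B'$ to $A'$ are the
arrows $b\to r$ with $b\in B$ and $r\in R$. Contracting $W_{rkb}$ with
a non-zero $\xi\in V(b,r)^*$ gives a map $V(r,k)^*\to V(k,b)$, and this
map is injective by (F3). Its rank is therefore at least 2, so Lemma
\ref{onestep} applies.

It shows that the mutation is 2-acyclic, and that $b\to k\to a$ has no
zero divisors for $a\in A'$ and $b\in B'$. Hence there are at least two
arrows from each vertex of $A'$ to each vertex of $B'$. Apart from
these and the arrows at $k$, nothing changes in the quiver. As the new
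height we take $h-h(k)$ outside $R$, and a sufficiently negative
constant on $R$. Then (F1)--(F3) hold with return set $\{k\}$.
\end{proof}

\section{Potentials and reflections} \label{potsec}

We now introduce the QPs to be used, and determine which of them are
non-degenerate.

Let $S$ be a totally ordered finite set with at least two elements,
called \emph{nodes}. Let $M=(m_{st})$ be a symmetric integer matrix
indexed by $S$, with zero diagonal, such that for distinct nodes
\begin{equation} \label{weights}
m_{st}\geq 2,\qquad m_{tu}\leq(m_{st}-1)(m_{su}-1).
\end{equation}
For $s\in S$, define a linear involution $r_s$ of $K^S$ by
$$(r_sg)_s=-g_s,\qquad (r_sg)_t=g_t+m_{st}g_s\quad(t\neq s).$$
These are the simple reflections of the Weyl group with Cartan matrix
$2I-M$. We call $g$ \emph{regular} if no vector in its orbit has a zero
coordinate.

The quiver $Q$ has two vertices $s^+$ and $s^-$ over each node $s$. We
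write $\ol{x}$ for the other vertex over the same node as $x$. For
$s<t$, there are $m_{st}$ arrows along each of the four steps of
$$s^+\to t^+\to s^-\to t^-\to s^+.$$
The arrows from $x$ to $y$ are denoted $\alpha^i_{xy}$. If $x\to y$,
then also $y\to\ol{x}$. The vertices which receive arrows from
$s^{\pm}$ can be listed so that all arrows between them point forward:
first take the $t^{\pm}$ with $t>s$, and then the $t^{\mp}$ with $t<s$,
both in increasing order. The vertices with arrows to $x$ are those
which receive arrows from $\ol{x}$, so they have such a listing too.

\begin{lem} \label{cubic}
There is a linear combination $C$ of 3-cycles of $Q$, with integer
coefficients, such that $(Q,C)$ satisfies the hypothesis of Lemma
\ref{onestep} at every vertex.
\end{lem}

\begin{proof}
Each oriented triangle of vertices lies over three distinct nodes, and
we may choose the tensors of different triangles independently.
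Consider tensors $T$ of size $p\times q\times d$ over $\ol{\QQ}$, where
$d\leq(p-1)(q-1)$. The pairs $(T,[\xi])$, with
$[\xi]\in\mathbb{P}^{d-1}$, such that the contraction of $T$ with $\xi$
has rank at most 1, form a closed subset of codimension $(p-1)(q-1)$.
Its projection to the space of tensors is therefore closed and proper.
By \eqref{weights}, this applies to each of the three factors of the
tensor of a triangle. Choose an integer point outside the three
resulting subsets. The required property then holds over $\ol{\QQ}$,
and hence over $K$ by the Nullstellensatz.
\end{proof}

Fix such a $C$. For each vertex $x$, consider the sum of paths from $x$
to $\ol{x}$
$$\rho_x=\sum_{y}\sum_i\alpha^i_{xy}\alpha^i_{y\ol{x}},$$
where $y$ runs through the vertices which receive arrows from $x$. For
$g\in K^S$ with no zero coordinate, we define
\begin{equation} \label{potential}
W_g=C+\sum_{s\in S}g_s^{-1}\rho_{s^+}\rho_{s^-}.
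\end{equation}

To allow zero coordinates as well, we add an arrow $\phi_x:x\to\ol{x}$
for each vertex $x$, and let $P_g$ be the reduced part of the potential
\begin{equation} \label{unreduced}
C+\sum_x\rho_x\phi_{\ol{x}}-\sum_{s\in S}g_s\phi_{s^+}\phi_{s^-}
\end{equation}
on the enlarged quiver. By Lemma \ref{eliminate}(a), we can remove
$\phi_{s^+}$ and $\phi_{s^-}$ when $g_s\neq0$, replacing the terms which
contain them by $g_s^{-1}\rho_{s^+}\rho_{s^-}$. Thus $P_g\simeq(Q,W_g)$
if $g$ has no zero coordinate. If $g_t=0$, then the 2-cycle
$\phi_{t^+}\phi_{t^-}$ survives in the quiver of $P_g$.

\begin{prop} \label{reflection}
If $g$ has no zero coordinate, then $\mu_{s^-}\mu_{s^+}P_g\simeq
P_{r_sg}$ after the names of $s^+$ and $s^-$ are exchanged.
\end{prop}

\begin{proof}
We start from \eqref{unreduced} with only $\phi_{s^+}$ and $\phi_{s^-}$
removed. Then $s^+$ and $s^-$ are non-adjacent and lie on no 2-cycles.

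For $t\neq s$, let $a_t$ be the vertex over $t$ with arrows to $s^+$,
and let $b_t=\ol{a_t}$. Let $I$ and $J$ run through the pairs $(t,i)$
with $t\neq s$ and $1\leq i\leq m_{st}$. For $I=(t,i)$, we write
$a_I=a_t$ and $b_I=b_t$, and name the arrows with superscript $i$ as
follows:
$$a_I\xrightarrow{\ p_I\ }s^+\xrightarrow{\ q_I\ }b_I
\xrightarrow{\ p'_I\ }s^-\xrightarrow{\ q'_I\ }a_I.$$
The potential is
\begin{equation} \label{local}
\sum_{I,J}\left(g_s^{-1}p_Jq_Ip'_Iq'_J+p_Jq_Iu_{IJ}
+v_{JI}p'_Iq'_J\right)+W',
\end{equation}
where $W'$ has no terms through $s^+$ or $s^-$, and
$$u_{IJ}=\delta_{IJ}\phi_{b_I}+c_{IJ},\qquad
v_{JI}=\delta_{IJ}\phi_{a_I}+c'_{JI}.$$
Here $c_{IJ}$ is a combination of arrows $b_I\to a_J$ of $Q$, and
$c'_{JI}$ is a combination of arrows $a_J\to b_I$ of $Q$, both coming
from $C$. As $Q$ has no 2-cycles, at least one of them is zero. Both are
zero if $I=J$. Hence
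\begin{equation} \label{mass}
\sum_{I,J}v_{JI}u_{IJ}=\sum_{t\neq s}m_{st}\phi_{a_t}\phi_{b_t}.
\end{equation}

Put $X_{JI}=[p_Jq_I]$ and $Y_{IJ}=[p'_Iq'_J]$. After premutation at
both vertices, the potential is
$$\sum_{I,J}\left(g_s^{-1}X_{JI}Y_{IJ}+X_{JI}(q_I^*p_J^*+u_{IJ})
+({q'_J}^*{p'_I}^*+v_{JI})Y_{IJ}\right)+W'.$$
Removing the $X_{JI}$ and $Y_{IJ}$ by Lemma \ref{eliminate}(a), we get
$$-g_s\sum_{I,J}({q'_J}^*{p'_I}^*+v_{JI})(q_I^*p_J^*+u_{IJ})+W'.$$
Now exchange the names of $s^+$ and $s^-$, and define new arrows by
$$p_J=-g_s{q'_J}^*,\qquad q_I={p'_I}^*,\qquad
p'_I=-g_sq_I^*,\qquad q'_J=p_J^*.$$
The potential becomes
$$\sum_{I,J}\left(-g_s^{-1}p_Jq_Ip'_Iq'_J+p_Jq_Iu_{IJ}
+v_{JI}p'_Iq'_J\right)+W'-g_s\sum_{I,J}v_{JI}u_{IJ}.$$
By \eqref{mass}, this is \eqref{local} with $g_s$ replaced by $-g_s$,
and with $g_t$ replaced by $g_t+m_{st}g_s$ for $t\neq s$.
\end{proof}

\begin{thm} \label{criterion}
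Let $g\in K^S$ have no zero coordinate. Then $(Q,W_g)$ is
non-degenerate if and only if $g$ is regular.
\end{thm}

\begin{proof}
If $g$ is not regular, take a shortest sequence of reflections which
produces a zero coordinate. By Proposition \ref{reflection}, the
corresponding sequence of mutations produces a 2-cycle.

Now let $g$ be regular, let $f$ be in its orbit, and let $x$ be a
vertex over the node $s$. We claim that $\mu_x(Q,W_f)$ is a fork with
return set $\{x,\ol{x}\}$ and $Z=\emptyset$. Let $A$ consist of the
vertices with arrows to $x$ in $Q$, and $B$ of those which receive
arrows from $x$. We assign increasing heights along the listings of $A$
and $B$ given above. Lemmas \ref{cubic} and \ref{onestep} show that the
mutation is 2-acyclic and that (F3) holds at $x$. Hence (F1) and (F2)
hold as well. By Proposition \ref{reflection} and Theorem \ref{dwzthm},
the same QP is obtained from a copy of $(Q,W_{r_sf})$ by mutating at
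$\ol{x}$. So (F3) holds at $\ol{x}$ too, and the claim follows.

Let $\FF$ consist of the following QPs, up to right-equivalence and
renaming of vertices:
\begin{enumerate}
\item[(i)] the $(Q,W_f)$ with $f$ in the orbit of $g$,
\item[(ii)] the forks $\mu_x(Q,W_f)$ just described,
\item[(iii)] the forks obtained from these by applying Lemma
\ref{forks} one or more times.
\end{enumerate}
All of them are 2-acyclic, so it is enough to show that $\FF$ is closed
under mutation. Only mutations of forks at vertices of the return set
need attention. For a fork of type (ii), both such mutations give QPs
of type (i).

Let $F$ be of type (iii), with return set $R$. By Lemma \ref{forks},
there is a fork $F_0$ of type (ii) or (iii) such that the vertices of
$R$ have a common non-zero height in $F_0$, and $F$ is obtained from
$F_0$ by mutating once at each of them. These vertices are pairwise
non-adjacent, so the mutations commute. For $r\in R$, it follows that
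$\mu_rF$ is obtained from $F_0$ by mutating at the vertices of
$R\setminus\{r\}$. Thus $\mu_rF$ is in $\FF$.
\end{proof}

For example, take $S=\{1,2\}$ and $m_{12}=2$. Then $Q$ is a 4-cycle
with double arrows, $C=0$, and $W_g$ is degenerate exactly when
$(j+1)g_1+jg_2=0$ for some $j\in\ZZ$.

\section{The numbers game} \label{gamesec}

Applying the reflections $r_s$ to a vector is known as the
\emph{numbers game} \cite{mozes}. We refer to $r_s$ as \emph{firing}
the node $s$, and to the value of the coordinate $s$ just before firing
as the \emph{amount}. The goal of this section is to show that the game
can simulate a group of integer matrices.

\begin{prop} \label{simulate}
Let $U$ be a free abelian group of finite rank, let $H\subseteq\SL(U)$
be generated by finitely many involutions $h_1,\dots,h_r$, and let
$\ell\in\Hom(U,\ZZ)$. There are a matrix $M$ satisfying
\eqref{weights}, a vector $z\in\ZZ^S$ and a linear map
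$\iota:U\to\ZZ^S$ such that the following hold for $u\in U$ and
$g=z+\sqrt{-1}\,\iota(u)$.
\begin{enumerate}
\item[(a)] If $\ell(u)\neq0$, then $g$ has no zero coordinate.
\item[(b)] If $\ell(hu)=0$ for some $h\in H$, then $g$ is not regular.
\item[(c)] If $\ell(hu)>0$ for all $h\in H$, then $g$ is regular.
\end{enumerate}
\end{prop}

The vector $\iota(u)$ will carry out the computation, while $z$
restricts the order in which the nodes can usefully be fired. For the
latter we use a ping-pong argument with the convex cones
$$\CC_s=\{v\in\RR^S: v_t\geq\max(0,-v_s)\text{ for all }t\neq s\},
\qquad \CC_s^{\circ}=\{v\in\CC_s:v_s<0\}.$$
A vector in $\CC_s^{\circ}$ has no zero coordinate.

\begin{lem} \label{cones}
For $t\neq s$ we have $r_t\CC_s\subseteq\CC_t$ and
$r_t\CC_s^{\circ}\subseteq\CC_t^{\circ}$.
\end{lem}

\begin{proof}
Let $v\in\CC_s$. Then $v_t\geq0$, with strict inequality if
$v\in\CC_s^{\circ}$. All coordinates of $v$ are at least $-v_t$. Since
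$m_{ty}\geq2$, we get $(r_tv)_y\geq v_t$ for $y\neq t$.
\end{proof}

We turn to the construction of $M$. Since $\SL(U)$ is generated by
elementary matrices, each $h_j$ is a product $T_{a_p}\cdots T_{a_1}$ of
maps
$$T_a(u)=u+\ell_a(u)e_a,\qquad e_a\in U,\quad
\ell_a\in\Hom(U,\ZZ),\quad \ell_a(e_a)=0.$$
We use a separate index $a$ for each factor of each $h_j$. By allowing
$e_a=0$, we can assume that $p\geq2$.

To each index $a$ we attach four nodes, in a fixed order, which form
the \emph{cell} $a$. The nodes of the cells $a_1,\dots,a_p$, in this
order, form the \emph{block} $j$. The set $S$ consists of all these
nodes and one further node $*$.

Let $D$ and $N$ be positive integers, to be chosen below. Consider the
column vectors
$$\beta=(1,1,-1,-1)^T,\qquad\gamma=(2,1,-1,-2)^T,\qquad
\pi=(1,2,1,2)^T,$$
$$\eta=(-1,2,0,0)^T,\qquad\lambda=(1,-2N-1,-2N-1,1)^T.$$
They satisfy
\begin{equation} \label{products}
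\pi^T\beta=\lambda^T\beta=0,\qquad\eta^T\beta=1,\qquad
\eta^T\gamma=\lambda^T\gamma=0,\qquad\pi^T\gamma=-1.
\end{equation}
The submatrix of $M$ on a cell is
$$M_{aa}=\begin{pmatrix}
0&2N+2&N&N\\ 2N+2&0&N&N\\ N&N&0&2N+2\\ N&N&2N+2&0
\end{pmatrix}.$$
For distinct cells $a$ and $b$, and for the node $*$, we put
\begin{align*}
M_{ba}&=DN\pi\pi^T+\ell_b(e_a)\lambda\eta^T+\ell_a(e_b)\eta\lambda^T,\\
M_{*a}&=M_{a*}^T=DN\pi^T+\ell(e_a)\eta^T.
\end{align*}
This defines a symmetric matrix. Let $\pi_s$ be the entry of $\pi$
corresponding to the place of $s$ in its cell, and let $\pi_*=1$. If
$s$ and $t$ are not in a common cell, then $m_{st}-DN\pi_s\pi_t$ is an
affine function of $N$ which does not depend on $D$. So if $D$ is large,
and $N$ is large in terms of $D$, all off-diagonal entries lie between
$N$ and a constant multiple of $N$. In particular \eqref{weights}
holds.

Let $\iota(u)$ have the coordinates $\ell_a(u)\lambda$ on the cell $a$,
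and the coordinate $\ell(u)$ at $*$.

\begin{lem} \label{data}
Firing the nodes of the block $j$, in order or in reverse order, takes
$\iota(u)$ to $\iota(h_ju)$.
\end{lem}

\begin{proof}
If we fire the four nodes of a cell in order, starting from $\lambda$,
the coordinates on the cell become successively
$$(-1,1,-N-1,N+1),\qquad(2N+1,-1,-1,2N+1),$$
$$(N+1,-N-1,1,-1),\qquad(1,-2N-1,-2N-1,1).$$
So the amounts are given by $\beta$, and we return to $\lambda$. By
\eqref{products}, $M_{ba}\beta=\ell_b(e_a)\lambda$ and
$M_{*a}\beta=\ell(e_a)$. Hence firing the cell $a$ takes $\iota(u)$ to
$\iota(T_au)$, and firing the block takes it to $\iota(h_ju)$. The
reverse order gives the inverse map, and $h_j^{-1}=h_j$.
\end{proof}

Next we define $z$. For each block, with cells $a_1,\dots,a_p$, choose
powers of ten $\sigma_1<\dots<\sigma_{p-1}$, so that no power is used
for two blocks. Put $\sigma_0=\sigma_p=0$. Define non-zero integers
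$\omega_s$ by letting $\omega$ equal $(\sigma_{q-1}-\sigma_q)\gamma$ on
the cell $a_q$. For a block with nodes $s_1,\dots,s_L$, put
$$z_{s_q}=\omega_{s_q}-\sum_{l<q}m_{s_qs_l}\omega_{s_l},$$
and put $z_*=0$.

Thus, if we fire a block in order, starting from $z$, the amounts are
the $\omega_s$. Consider the sum of $\pi_s\omega_s$ over the nodes fired
so far. At the end of the cell $a_q$ it equals $\sigma_q$. Inside this
cell it takes the values
$$\sigma_{q-1}+d(\sigma_{q-1}-\sigma_q),\qquad d=2,4,3.$$
These are negative if $q<p$, and equal to $(d+1)\sigma_{p-1}$ if $q=p$.
So they are neither zero nor powers of ten. By \eqref{products}, and
since $\sigma_p=0$, firing the whole block does not change the
coordinates outside the block.

A \emph{position} is a choice of an initial segment of each block, such
that at most one segment is neither empty nor the whole block. If there
is such a segment, its block is \emph{active}. Otherwise the position
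is \emph{at rest}. The \emph{vector} of the position is obtained from
$z$ by firing the chosen segments in order, the active one last.

We call the following nodes \emph{free}. If there is an active block,
they are the last node in its segment and the first node after it. At
rest, they are the first nodes of the blocks with empty segment, the
last nodes of the other blocks, and $*$. Firing a free node other than
$*$ moves the end of a segment by one step, and gives the vector of the
new position. At rest the coordinate $*$ is zero, so firing $*$ changes
nothing.

\begin{lem} \label{control}
Let $D$ be large, and let $N$ be large in terms of $D$. Let $v$ be the
vector of a position. Then $v_y=0$ only if the position is at rest and
$y=*$. If $y$ is not free, then $r_yv\in\CC_y^{\circ}$ or
$-r_yv\in\CC_y^{\circ}$.
\end{lem}

\begin{proof}
Let $y=s_q$ belong to a block $s_1,\dots,s_L$ whose segment has length
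$i$. Then
\begin{equation} \label{coordinates}
v_y=\begin{cases}
\ \ \omega_y-\sum_{i<l<q}m_{ys_l}\omega_{s_l}+\epsilon_y&
\text{if }q>i,\\[2pt]
-\omega_y+\sum_{q<l\leq i}m_{ys_l}\omega_{s_l}+\epsilon_y&
\text{if }q\leq i,
\end{cases}
\end{equation}
and $v_*=\epsilon_*$. Here $\epsilon_y$ is the sum of $m_{ys}\omega_s$
over the segment of the active block, if there is an active block and
$y$ is outside it. Otherwise $\epsilon_y=0$. In particular
$v_y=\pm\omega_y\neq0$ for free nodes $y\neq*$.

Each $v_y$ is an affine function of $N$. Let $\kappa_y$ be the
coefficient of $N$, an integer. We claim that, for large $D$, we have
$\kappa_y\neq0$ whenever $y$ is not free.

Let $\sigma$ be the sum of $\pi_s\omega_s$ over the segment of the
active block, with $\sigma=0$ at rest. If $y$ is in the $q$th cell of
its block, put $\tau_y=\sigma_q$ when this cell is contained in the
chosen segment, and $\tau_y=\sigma_{q-1}$ when it is disjoint from the
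segment. Put $\tau_*=0$. Whenever $\tau_y$ is defined,
\eqref{coordinates} gives
$$\kappa_y=D\pi_y(\sigma-\tau_y)+(\text{a number independent of }D).$$
So the claim holds if $\sigma\neq\tau_y$.

By the choice of the $\sigma_q$, the remaining nodes $y$ are $*$ at
rest, and nodes in the same cell as a free node. For the latter,
$\epsilon_y=0$, and the sums in \eqref{coordinates} involve only the
cell of $y$. According as $0$, $1$, $2$, $3$ or $4$ nodes of this cell
belong to the segment, $\kappa$ is, on the cell, a non-zero multiple of
$$(0,-4,-3,-1),\quad(0,0,-1,1),\quad(2,0,0,2),\quad(1,-1,0,0),\quad
(-1,-3,-4,0).$$
The zeros occur exactly at the free nodes. This proves the claim.

There are finitely many positions. Fix $D$ so that the claim holds for
all of them. Then there is a constant $c$ such that, for large $N$, all
coordinates satisfy $|v_t|\leq cN$, while $|v_y|\geq N/2$ if $y$ is not
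free. Suppose that $y$ is not free and $v_y>0$. For $t\neq y$ we get
$$(r_yv)_t\geq Nv_y-cN\geq(N-2c)v_y\geq v_y$$
when $N$ is large, so $r_yv\in\CC_y^{\circ}$. If $v_y<0$, apply this to
$-v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{simulate}]
Choose $D$ and $N$ so that \eqref{weights} and Lemma \ref{control}
hold. The reflections are integer matrices, so they act separately on
$z$ and $\iota(u)$. A coordinate of the image of $g$ vanishes exactly
when it vanishes for the images of both these vectors.

The only zero coordinate of $z$ is at $*$, and $\iota(u)_*=\ell(u)$.
This proves (a).

For (b), write $h$ as a product of the $h_j$. Fire the corresponding
blocks, each in order if its current segment is empty, and in reverse
order otherwise. This takes $z$ to the vector of a position at rest,
and it takes $\iota(u)$ to $\iota(hu)$ by Lemma \ref{data}. Both have
coordinate zero at $*$.

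For (c), suppose that some firing sequence makes a coordinate $y$ of
$g$ vanish, and choose a shortest one. Then no node is fired twice in
a row, and $y$ is not the last node fired. Follow the sequence on $z$.
If a node which is not free were ever fired, then by Lemmas
\ref{control} and \ref{cones} the final vector would have no zero
coordinate. So only free nodes are fired, and Lemma \ref{control} shows
that the final position is at rest and that $y=*$. Since no node is
fired twice in a row, a block which has been entered must be run
through to its other end. Thus the sequence is made up of whole blocks,
in order or in reverse order, and single firings of $*$.

Now follow the sequence on $\iota(u)$. We claim that after each of
these pieces the vector has the form $\iota(hu)+w$, with $h\in H$ and
$w\in\CC_s$, where $s$ is the last node fired. We start with $w=0$,
which lies in all the cones. For a whole block, the claim is preserved
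by Lemmas \ref{data} and \ref{cones}. For a firing of $*$, we have
$$r_*(\iota(hu)+w)=\iota(hu)+\ell(hu)\,\nu+r_*w,$$
where $\nu_*=-2$ and $\nu_t=m_{*t}\geq2$ for $t\neq*$. Both $\nu$ and
$r_*w$ lie in $\CC_*$, and $\ell(hu)>0$. So the claim is preserved here
too.

The last node fired is not $*$, so at the end $w_*\geq0$. The final
coordinate at $*$ is therefore $\ell(hu)+w_*>0$, a contradiction.
\end{proof}

\section{Undecidability} \label{mainsec}

It remains to choose the group $H$. We use the theorem of Davis, Putnam,
Robinson and Matiyasevich \cite{matiyasevich}: for each recursively
enumerable set $E\subseteq\NN$, there is a polynomial
$F\in\ZZ[x_0,\dots,x_k]$ such that a natural number $n$ is in $E$ if
and only if $F(n,x_1,\dots,x_k)=0$ has a solution in integers.

\begin{thm} \label{mainres}
Let $E\subseteq\NN$ be recursively enumerable. There are a 2-acyclic
quiver $Q$, an integer combination $C$ of 3-cycles, finitely many
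integer combinations $L_s$ of 4-cycles, and polynomials $g_s$ over
$\ZZ[\sqrt{-1}]$ with no zeros in $\NN$, such that the potential
$$W_n=C+\sum_s g_s(n)^{-1}L_s$$
on $Q$ is degenerate if and only if $n\in E$.
\end{thm}

\begin{proof}
Choose $F$ as above, and put $f=F^2+(x_{k+1}-1)^2$. Then $f$ is
non-negative on $\ZZ^{k+2}$, we have $f(n,0,\dots,0)>0$, and $n\in E$
if and only if $f$ has an integer zero with $x_0=n$.

Let $P$ be the group of integer polynomials in $x_0,\dots,x_{k+1}$ of
degree at most that of $f$, and let $P^*=\Hom(P,\ZZ)$. Each
$x\in\ZZ^{k+2}$ defines an evaluation $\ev_x\in P^*$. For $1\leq i\leq
k+1$, consider the two involutions $x_i\mapsto-x_i$ and
$x_i\mapsto1-x_i$ of $\ZZ^{k+2}$. The orbit of $(n,0,\dots,0)$ under
the group they generate consists of all integer points with $x_0=n$.
Each of these involutions $\theta$ induces an involution of $P^*$ which
takes $\ev_x$ to $\ev_{\theta x}$.

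Let them act diagonally on $U=P^*\oplus P^*$, so that they have
determinant 1, and let $H$ be the group they generate. Define
$\ell(\xi,\xi')=\xi(f)$ and $u_n=(\ev_{(n,0,\dots,0)},0)$. The numbers
$\ell(hu_n)$, for $h\in H$, are exactly the values of $f$ at the
integer points with $x_0=n$. One of them is zero if $n\in E$, and all of
them are positive otherwise.

Take $M$, $z$ and $\iota$ from Proposition \ref{simulate}, and put
$g(n)=z+\sqrt{-1}\,\iota(u_n)$. Its coordinates $g_s(n)$ are
polynomials in $n$ over $\ZZ[\sqrt{-1}]$. They are non-zero since
$\ell(u_n)>0$, and $g(n)$ is regular if and only if $n\notin E$. Let
$Q$ and $C$ be associated with $M$ as in Section \ref{potsec}, and let
$L_s=\rho_{s^+}\rho_{s^-}$. Then $W_n$ is the potential
\eqref{potential} for the vector $g(n)$, and the result follows from
Theorem \ref{criterion}.
\end{proof}

\begin{cor} \label{consequences}
There is a 2-acyclic quiver $Q$ such that the following hold for the
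potentials on $Q$ with terms of length 3 and 4 and coefficients in
$\QQ(\sqrt{-1})$.
\begin{enumerate}
\item[(a)] The set of non-degenerate potentials is not recursively
enumerable. In particular, no algorithm decides non-degeneracy.
\item[(b)] For the degenerate potentials, the number of mutations
needed to produce a 2-cycle is not bounded by any computable function
of the potential.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{mainres} to a set $E$ which is recursively
enumerable but not recursive. Its complement is not recursively
enumerable, which gives (a).

Whether a given sequence of $l$ mutations produces a 2-cycle can be
decided. Indeed, a premutation at most halves the length of a cycle,
and the substitutions in Lemma \ref{eliminate}(b) can be carried out up
to any prescribed length. So it suffices to compute with terms of length
at most $2^{l+1}$. A computable bound as in (b) would therefore
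contradict (a).
\end{proof}

By (a), any collection of sufficient conditions for non-degeneracy which
can be verified by an algorithm must miss some non-degenerate
potentials on $Q$.

The result can also be read in the generalised cluster category of
$(Q,W)$. By \cite{ky,plamondon}, its canonical rigid object can be
mutated along with the QP, and the endomorphism ring of the mutated
object is the Jacobian algebra of the mutated QP. The quiver of the
Jacobian algebra of a reduced QP is the quiver of that QP. Hence no
algorithm decides whether the quivers of these endomorphism rings obey
the Fomin-Zelevinsky rule, as they do for cluster-tilted algebras.

Our argument leaves two restricted forms of the problem open. It does
not settle the case where the Jacobian algebra is assumed to be finite
dimensional. It also does not cover potentials with rational
coefficients, since an irrational number is needed to keep $z$ and
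$\iota(u)$ apart.

\end{document}
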